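\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{Linkages and removable paths: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $G$ with distinct roots $a_1,\ldots,a_m,b_1,b_2$ is feasible if it has a $b_1$-$b_2$ path $P$ such that $a_1,\ldots,a_m$ lie in one component of $G-P$. Du, Li, Xie and Yu proved a sharp edge bound for infeasible graphs, after reduction along separations of order at most $m+1$, and used it to find removable paths avoiding $m$ given vertices in $(2m+2)$-connected graphs. We give a short, self-contained proof of their bound. As in a recent proof of Tang, Liu and Hong, we contract an edge at a root. The new point is that, once two edges are left out of the count, any reduction of the contracted graph gives the required inequality. The proof uses neither planarity nor Menger's theorem.
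\end{abstract}

\section{Introduction}

Graphs are finite and simple, and a graph $G$ has $v(G)$ vertices and $e(G)$ edges. For $X\subseteq V(G)$, let $N_G(X)$ be the set of vertices outside $X$ with a neighbor in $X$, let $N_G[X]=N_G(X)\cup X$, and let $\rho_G(X)$ be the number of edges with at least one end in $X$. An omitted subscript refers to $G$. We call $X$ \emph{connected} if it is nonempty and the induced subgraph $G[X]$ is connected. The subpath of a path $P$ between $x$ and $y$ is $P[x,y]$.

Seymour \cite{Se80} and Thomassen \cite{Th80}, among others, determined when two pairs of vertices can be joined by disjoint paths: up to separations of order at most three, the only obstacle is a plane drawing in which the pairs alternate around a face. The theorem we consider extends the resulting edge bound to more vertices. We state it in the terminology of \cite{DLXY}.

An \emph{$m$-rooted graph} $\cG=(G,A,b_1,b_2)$ consists of a graph $G$, a set $A$ of $m\ge0$ vertices, and distinct vertices $b_1,b_2\notin A$. Its set of \emph{roots} is $R=A\cup\{b_1,b_2\}$. It is \emph{feasible} if $G-A$ has a $b_1$-$b_2$ path $P$ such that all vertices of $A$ lie in the same component of $G-P$. An \emph{$R$-collection} is a family $\cX$ of disjoint subsets of $V(G)\setminus R$ with no edge between different members. To form $G/\cX$, delete each $X\in\cX$ and make $N(X)$ a clique; we abbreviate $G/\{X\}$ to $G/X$. To form $\cG/\cX$, add to $G/\cX$ all missing edges between roots, other than $b_1b_2$.

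\begin{theorem}[Du, Li, Xie and Yu \cite{DLXY}]\label{bound}
Let $m\ge0$. Every infeasible $m$-rooted graph $\cG=(G,A,b_1,b_2)$ has an $R$-collection $\cX$ such that
\begin{itemize}
\item[(i)] $|N(X)|\le m+1$ for all $X\in\cX$, and
\item[(ii)] $e(\cG/\cX)\le(m+1)v(G/\cX)-m^2/2-3m/2-1$.
\end{itemize}
\end{theorem}

Examples in \cite{DLXY} show that (ii) is sharp. The theorem has two consequences there. The second is in the spirit of Tutte's theorem \cite{Tu63} on nonseparating paths in $3$-connected graphs.

\begin{corollary}[\cite{DLXY}]\label{conn}
Every $(2m+2)$-connected $m$-rooted graph is feasible.
\end{corollary}

\begin{theorem}[\cite{DLXY}]\label{removable}
If $m\ge1$ and $(G,A,b_1,b_2)$ is a $(2m+2)$-connected $m$-rooted graph, then $G-A$ has a $b_1$-$b_2$ path $P$ with $G-P$ connected.
\end{theorem}

The original proof of Theorem~\ref{bound} uses Seymour's theorem, Euler's formula, and a joint induction with a second edge bound for ``critically feasible'' graphs. Tang, Liu and Hong \cite{TLH} recently avoided these tools and extended the theorem to two root sets of any sizes. They take a smallest counterexample, delete a root, choose a nonseparating subgraph joining the roots of the other set, and contract an edge at the deleted root. Our proof has the same outline, and \cite{TLH} is the closest earlier work.

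The difficulty in this outline is that a set with $m+1$ neighbors after the contraction may have had $m+2$ before it. To handle this, \cite{TLH} chooses a collection deleting as few vertices as possible and proves two lemmas on routing through its members, one of them with an extra root inside a member. It then determines the exact number of edges at each member and compares two bounds on the number of members. It also uses Menger's theorem and a separate analysis of vertices adjacent to a whole root set. We replace these steps by one estimate, claim (8) below, which applies to every connected set with few neighbors. As a result, we never need to choose or modify the collection for the contracted graph.

In Section 2 we describe the idea and prove four elementary lemmas. Section 3 contains the induction step. In Section 4 we deduce the three statements above, and show that the same simplification applies to the general theorem of \cite{TLH}.

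\section{Obstructed sets}

Throughout this section $\cG=(G,A,b_1,b_2)$ is an $m$-rooted graph,
\[
d=m+1=|R|-1,\qquad I=V(G)\setminus R.
\]
A set $X\subseteq I$ is \emph{small} if $|N(X)|\le d$; in that case $N[X]$ misses a root. As in \cite{TLH}, we use the word \emph{certificate} for a collection of the required kind, here one satisfying (i) and (ii). Let $K=I\setminus\bigcup\cX$, and let $\beta$ be $1$ if $b_1b_2\in E(G/\cX)$ and $0$ otherwise. Since $e(\cG/\cX)=\rho_{G/\cX}(K)+\binom{d+1}{2}-1+\beta$ and $v(G/\cX)=|K|+d+1$, condition (ii) is equivalent to
\begin{equation}\label{cert}
\rho_{G/\cX}(K)+\beta\le d|K|+1.\tag{$*$}
\end{equation}

Here is the idea. In a smallest counterexample, $\rho(I)\ge d|I|+2$, while $\rho(X)\le d|X|$ for each small connected set $X$. Conditions of this form come from Thomas and Wollan \cite{TW05}, and together they rule out a certificate. We show that they survive a suitable contraction, provided that two edges are not counted.

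The edge estimates come from applying the theorem to the graph around a set. We say that $X$ is \emph{obstructed} in a graph $H$ if, for some distinct $x,y\in N_H(X)$, the rooted graph
\[
\bigl(H[N_H[X]],\ N_H(X)\setminus\{x,y\},\ x,\ y\bigr)
\]
is infeasible. A connected obstructed set has at least four neighbors, since otherwise any $x$-$y$ path through it shows feasibility.

The first lemma is also in \cite[Section 3]{DLXY} and \cite[Lemma 3.1]{TLH}.

\begin{lemma}\label{compose}
If $X$ is small and $(G/X,A,b_1,b_2)$ has a certificate, then so does $\cG$.
\end{lemma}

\begin{proof}
Let $\cY$ be the given certificate. The clique $N_G(X)$ of $G/X$ meets at most one member of $\cY$. If it meets none, add $X$ to $\cY$. If it meets $Y$, replace $Y$ by $X\cup Y$, noting that $N_G(X\cup Y)=N_{G/X}(Y)$. The other members have the same neighbors in $G$ as in $G/X$. So we obtain an $R$-collection $\cX$ of small sets with $G/\cX=(G/X)/\cY$.
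\end{proof}

\begin{lemma}\label{lift}
Let $X\subseteq I$ be connected. If $\cG$ is infeasible and $(G/X,A,b_1,b_2)$ is feasible, then $X$ is obstructed in $G$.
\end{lemma}

\begin{proof}
Suppose $X$ is not obstructed. Take a path $Q$ showing that $(G/X,A,b_1,b_2)$ is feasible, and shorten it to be induced. Then $Q$ meets the clique $N(X)$ in at most one vertex, or in the ends of one of its edges $xy$. In the first case let $P=Q$. In the second, obtain $P$ by replacing $xy$ with a path showing that $(G[N[X]],N(X)\setminus\{x,y\},x,y)$ is feasible. In both cases $P$ is a $b_1$-$b_2$ path of $G-A$, and $N(X)\setminus V(Q)$ lies in one component of $G-P$. So the ends of each edge of $(G/X)-Q$ are joined in $G-P$, and $\cG$ is feasible, a contradiction.
\end{proof}

In the next lemma, ``small'' and ``connected'' refer to $G$, but edges are counted in a subgraph.

\begin{lemma}\label{count}
Suppose $\cG$ has a certificate, and let $F$ be a spanning subgraph of $G$. If $\rho_F(Y)\le d|Y|$ for every small connected set $Y$, then $\rho_F(I)\le d|I|+1$.
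\end{lemma}

\begin{proof}
Let $\cX$ be a certificate. The components of its members are small, so at most $d|I\setminus K|$ edges of $F$ meet $I\setminus K$. Every other edge of $F$ meeting $I$ is counted by $\rho_{G/\cX}(K)$. Now apply \eqref{cert}.
\end{proof}

The last lemma is the standard rerouting argument for Tutte's theorem \cite{Tu63}; compare \cite[Section 5]{DLXY} and \cite[Claim 3.11]{TLH}.

\begin{lemma}\label{path}
Suppose $\cG$ is feasible, $m\ge1$, and every connected subset of $I$ has at least three neighbors. Then $G-A$ has an induced $b_1$-$b_2$ path $P$ with $G-P$ connected.
\end{lemma}

\begin{proof}
Choose a path $P$ showing feasibility so that the vertex set $D$ of the component of $G-P$ containing $A$ is largest. We may take $P$ induced. Let $Z=N(D)\cup\{b_1,b_2\}\subseteq V(P)$. Suppose $G-(D\cup Z)$ has a component, with vertex set $X$. Then $X\subseteq I$ and $N(X)\subseteq Z$, so $X$ has three neighbors $x,y,z$ in this order from $b_1$ along $P$, and $y\in N(D)$. The set $V(P[b_1,x])\cup X\cup V(P[z,b_2])$ contains a $b_1$-$b_2$ path avoiding $D\cup\{y\}$, contrary to the choice of $P$. Hence $V(G)=D\cup Z$ and $G-P=G[D]$.
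\end{proof}

\section{Induction step for Theorem \ref{bound}}

Let $\cG=(G,A,b_1,b_2)$ be an infeasible $m$-rooted graph, with $R$, $d$ and $I$ as above. Assume that every infeasible rooted graph with fewer vertices, and any number of roots, has a certificate. Suppose that $\cG$ has none. Then
\begin{itemize}
\item[(1)] every small connected set $X$ is obstructed in $G$.
\end{itemize}
Indeed, $(G/X,A,b_1,b_2)$ has no certificate by Lemma~\ref{compose}. So it is feasible, and Lemma~\ref{lift} applies. \qed

\medskip
Next we bound the number of edges at an obstructed set. For $H=G$ this is the inequality of \cite[Claim 3.7]{TLH}. We need it to hold also after one neighbor has been detached from the set.
\begin{itemize}
\item[(2)] Let $X\subseteq I$ with $|N(X)|\le d+1$. Let $H$ be $G$, or be obtained from $G$ by deleting all edges between $X$ and one vertex of $N(X)$. If $X$ is obstructed in $H$ and $N_H[X]\ne V(G)$, then $\rho_H(X)\le(|N_H(X)|-1)|X|+1$.
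\end{itemize}
We prove (2) by induction on $|X|$. Put $t=|N_H(X)|-1$. The infeasible rooted graph on $N_H[X]$ has $t+1$ roots and fewer vertices than $G$, so it has a certificate. By Lemma~\ref{count}, it suffices to show that $\rho_H(Y)\le t|Y|$ for every connected $Y\subseteq X$ with $|N_H(Y)|\le t$. Let $\varepsilon=|N(Y)|-|N_H(Y)|\in\{0,1\}$. Then $|N(Y)|\le t+\varepsilon<|N(X)|$, so $Y$ is small and $Y\ne X$. By (1), the induction hypothesis applies to $Y$ in $G$, and
\[
\rho_H(Y)\le\rho(Y)-\varepsilon\le(t+\varepsilon-1)|Y|+1-\varepsilon\le t|Y|.
\]
This proves (2). \qed

\medskip
In particular, (1) and (2) give
\begin{itemize}
\item[(3)] $\rho(X)\le d|X|$ for every small connected set $X$.
\end{itemize}
We claim that
\begin{itemize}
\item[(4)] $N(I)=R$, $m\ge2$, and $\rho(I)\ge d|I|+2$.
\end{itemize}
The empty collection violates \eqref{cert}, so $\rho(I)+\beta\ge d|I|+2$. Hence some component of $G[I]$, with vertex set $C$, has $\rho(C)>d|C|$. By (3), $N(C)=R$. If $m\le1$, a $b_1$-$b_2$ path through $C$ shows that $\cG$ is feasible. If $\beta=1$, the edge $b_1b_2$ does. So $m\ge2$ and $\beta=0$. \qed

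\medskip
Fix $a\in A$. Then
\begin{itemize}
\item[(5)] $(G-a,A\setminus\{a\},b_1,b_2)$ is feasible.
\end{itemize}
Otherwise $I$ is obstructed in the graph $H$ obtained by deleting all edges between $a$ and $I$, since $H[N_H[I]]=G-a$. By (2), $\rho(I)\le\rho_H(I)+|I|\le d|I|+1$, contradicting (4). \qed

\begin{itemize}
\item[(6)] $G-A$ has an induced $b_1$-$b_2$ path $P$ such that $D:=V(G)\setminus(V(P)\cup\{a\})$ is connected, every vertex of $V(P)\cap I$ has a neighbor in $D$, and $N(a)\subseteq V(P)$.
\end{itemize}
By (1), and since $d\ge3$, every connected subset of $I$ has at least four neighbors in $G$. So Lemma~\ref{path}, applied to the rooted graph in (5), gives an induced path $P$ with $D$ connected. An internal vertex of $P$ has degree at least four, and hence a neighbor in $D$. Since $\cG$ is infeasible, $a$ has no neighbor in $D$. \qed

\medskip
By (4), $a$ has a neighbor $u\in I$, and by (6), $u$ is an internal vertex of $P$. Contract $au$ to obtain a graph $G^*$, calling the new vertex $a$. The rooted graph $\cG^*=(G^*,A,b_1,b_2)$ is infeasible, since a path showing its feasibility would do the same for $\cG$. So $\cG^*$ has a certificate. Let $I^*=I\setminus\{u\}$, and let $F$ be the spanning subgraph of $G^*$ obtained by \emph{deleting the two edges of $P$ at $u$ before contracting}.

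After this deletion $u$ has no neighbor on $P$, and so no common neighbor with $a$. Thus, in passing from $\rho(I)$ to $\rho_F(I^*)$, we lose only these two edges and the edges from $u$ to $A$. By (4) and $d=|A|+1$,
\begin{itemize}
\item[(7)] $\rho_F(I^*)=\rho(I)-2-|A\cap N(u)|\ge d|I^*|+1+|A\setminus N(u)|$.
\end{itemize}

On the other hand, we claim that
\begin{itemize}
\item[(8)] $\rho_F(X)\le d|X|$ for every connected $X\subseteq I^*$ that is small in $\cG^*$.
\end{itemize}
Since $\rho_F(X)\le\rho(X)$, we may assume by (3) that $X$ is not small in $\cG$. Then $|N(X)|=d+1$ and $a,u\in N(X)$. As $u\notin R$, the set $N[X]$ misses a root. Let $H=G$ if an edge of $P$ joins $u$ to $X$. Otherwise obtain $H$ from $G$ by deleting all edges between $u$ and $X$.

Choose a neighbor $z\in X$ of $a$. By (6), the sets $V(P)$ and $D\cup\{z,a\}$ are connected in $H$, and their only common vertex is $z$. Removing $X$ from them leaves two disjoint sets, which are connected in $H/X$ because $N_H(X)$ is a clique there. So $(H/X,A,b_1,b_2)$ is feasible, while $(H,A,b_1,b_2)$ is not. By Lemma~\ref{lift}, $X$ is obstructed in $H$, and (2) applies.

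If $H=G$, then one of the two uncounted edges meets $X$, so
\[
\rho_F(X)\le\rho(X)-1\le d|X|.
\]
Otherwise $|N_H(X)|=d$. Also $u$ is not adjacent to $z$, since $P$ is induced. So $u$ has at most $|X|-1$ neighbors in $X$, and
\[
\rho_F(X)\le\rho_H(X)+|X|-1\le(d-1)|X|+1+|X|-1=d|X|.
\]
This proves (8). \qed

\medskip
By (8) and Lemma~\ref{count} applied to $\cG^*$, we have $\rho_F(I^*)\le d|I^*|+1$. So (7) forces $A\subseteq N(u)$. Also by (7), some component of $G[I^*]$, with vertex set $C$, has $\rho_F(C)>d|C|$. By (8), $C$ is not small in $\cG^*$, so $b_1,b_2\in N(C)$. A $b_1$-$b_2$ path through $C$ now avoids the connected set $A\cup\{u\}$. Hence $\cG$ is feasible, a contradiction. We have proved the following.

\begin{lemma}\label{step}
If Theorem~\ref{bound} holds for all rooted graphs with fewer than $n$ vertices, then it holds for all rooted graphs with $n$ vertices.
\end{lemma}

\section{Conclusion}

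Theorem~\ref{bound} follows from Lemma~\ref{step} by induction on $n$, the hypothesis of the lemma being vacuous for $n=2$. \qed

\medskip
To prove Corollary~\ref{conn} and Theorem~\ref{removable}, let $G$ be $(2m+2)$-connected. No nonempty set $X$ is small, since $N(X)$ would separate $X$ from a root. A certificate would therefore give $e(G)<(m+1)v(G)$, whereas every vertex has degree at least $2m+2$. So $\cG$ is feasible. If $m\ge1$, then every connected subset of $I$ has at least $m+2\ge3$ neighbors, and Lemma~\ref{path} gives the required path. \qed

\medskip
We close by showing that the simplification does not depend on one root set having size two. Nothing above relies on what follows. For disjoint nonempty $A,B\subseteq V(G)$, call $(G,A,B)$ \emph{feasible} if $A$ and $B$ lie in disjoint connected sets. Put $R=A\cup B$ and $d=|R|-1$, and define $I$, $K$ and small sets as before.

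\begin{theorem}[Tang, Liu and Hong \cite{TLH}]
If $(G,A,B)$ is infeasible, then some $R$-collection $\cX$ of small sets satisfies $\rho_{G/\cX}(K)\le d|K|+1$.
\end{theorem}

\begin{proof}
Call such a collection a certificate, and call $X$ obstructed in $H$ if $H[N_H[X]]$ is infeasible for some partition of $N_H(X)$ into two nonempty root sets. Lemmas~\ref{compose} and~\ref{count} keep their proofs. For Lemma~\ref{lift}, suppose $X$ is not obstructed, and let $C_A\supseteq A$ and $C_B\supseteq B$ be disjoint connected sets in $G/X$. If both meet $N(X)$, add to them the connected sets given by the partition $(N(X)\setminus C_B,\,N(X)\cap C_B)$. If just one does, add $X$ to it. If neither does, keep them. In each case $(G,A,B)$ is feasible.

Take a smallest counterexample, with $k:=|B|\le|A|=:m$. Claims (1)--(5) hold as before, and connected obstructed sets still have at least four neighbors. Only (6) needs more work. We obtain its analogue in three steps, adapted from \cite[Lemma 3.2 and Claims 3.8 and 3.11]{TLH}.

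First, every connected $X\subseteq I$ with $|N(X)|=d+1$ is obstructed. Suppose not. By Menger's theorem there are disjoint $R$-$N(X)$ paths and an $R$-$N(X)$ separator $Z$ consisting of one vertex from each path. If there are $d+1$ paths, joining them through $N[X]$ makes $(G,A,B)$ feasible. Otherwise the component of $G-Z$ containing $X$ is small, and the subpaths from $Z$ to $N(X)$ show in the same way that it is not obstructed. This contradicts (1).

Second, every connected $Y\subseteq I$ has at least $k+2$ neighbors. Let $v\in I$, and let $X$ be connected and small in $G-v$. Then $\rho_{G-v}(X)\le d|X|$: either (3) applies, or $v\in N(X)$ and we use the first step and (2). Lemma~\ref{count} for $G-v$, together with (4), now shows that $v$ has degree at least $d+1\ge2k$. If $|N(Y)|\le k+1\le d$, then $|N(Y)|\ge4$ by (1), and summing degrees and using (2) gives $2k|Y|+4\le2\rho(Y)\le2k|Y|+2$, which is impossible.

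Third, use (5) to choose a maximal connected set $D\supseteq A\setminus\{a\}$ in $G-a$ such that $B$ lies in one component of $P:=G-a-D$. Let $Z=B\cup N_{G-a}(D)$. By maximality, every connected subgraph of $P$ containing $B$ contains $Z$. It follows that a connected $Y\subseteq V(P)$ with $N_P(Y)\subseteq Z$ has $|N_P(Y)|\le k$. Otherwise, extend a spanning tree of $P[Y]$ by one edge to each vertex of $N_P(Y)$, and then to a spanning tree $T$ of its component of $P$. Some component of $T-Y$ misses $B$, and deleting it leaves a tree containing $B$ but not $Z$, a contradiction. By the second step, $P-Z$ therefore has no component. Thus $V(P)=Z$, and $P$ is connected with maximum degree at most $k$.

So (6) holds with this induced subgraph $P$ in place of the path. Define $F$ by deleting all edges of $P$ at $u$ before contracting $au$. There are at most $k$ of them and $d=|A|+k-1$, so the lower bound in (7) is unchanged. The proof of (8) applies word for word. In the last paragraph of Section 3, the disjoint connected sets $A\cup\{u\}$ and $B\cup C$ give the contradiction.
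\end{proof}

\end{document}
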